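\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fp}{\mathcal{F}_{+}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of consistency for nonparametric estimators\\ in Poisson-Laguerre tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we revisit the two nonparametric estimators of van der Jagt, Jongbloed and Vittorietti for the distribution function $F$ of the weights in a Poisson-Laguerre tessellation. We derive the strong consistency of both from a single elementary lemma, whose proof comes down to a Gaussian integral. No identifiability theorem, Gr\"onwall inequality or compactness argument is needed. The assumptions are those of the original results, and the convergence is uniform on bounded intervals. For the first estimator the proof also applies in dimension one.
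\end{abstract}

\section{Introduction}
Random tessellations are standard models for cellular structures \cite{Chiu2013}. In materials science, for instance, foams are often described by Laguerre tessellations \cite{Lautensack2008b}. Such a tessellation is generated by points $x\in\RR^d$ with weights $h>0$, and a point with a large weight may receive no cell at all. The weights seen in the tessellation therefore form a biased sample, and the size of the bias depends on the distribution that one wants to estimate.

In a Poisson-Laguerre tessellation the weighted points form a Poisson process, and the only parameter is a possibly unbounded distribution function $F$ on $(0,\infty)$. The model is studied in \cite{Lautensack2008} and \cite{Gusakova2024}. Van der Jagt, Jongbloed and Vittorietti \cite{vdJagt2025} introduced two estimators for $F$. The first, $\hat F_n^0$, uses the generators that lie in their own cell. The second, $\hat F_n$, is defined in the plane and uses the areas of the cells. Their main result is that, with probability one, both converge to $F$ at every point as the observation window grows. In \cite{vdJagt2026} the same authors study how the generators can be recovered from the cells. Functional central limit theorems for empirical processes of the generators lying in their own cell are obtained in \cite{Bhattacharjee2026}; these concern the data before the bias is removed. An earlier estimation problem with partly hidden germs is treated in \cite{Molchanov2000}.

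The only consistency proof known to us is that of \cite{vdJagt2025}, which treats the two estimators in turn. For each, the map from $F$ to the distribution of the data is shown to be injective, by a Gr\"onwall estimate, and continuous. The constant in that estimate depends on both functions being compared, and no bound on the estimator is available in advance. The proof is therefore completed by truncating the estimator and extracting subsequences with Helly's selection principle.

We compare each estimator directly with the weighted average that one would use if the bias were known. This average converges to $F$ by the ergodic theorem. The bias at weight $h$ is estimated from the values of the estimator before $h$, and this prevents the error from reaching the curve $\varepsilon e^{\lambda z}$ for a first time, if $\lambda$ is large (Lemma \ref{lem_stability}). The error is thus bounded and shown to be small in the same step, and one lemma serves both estimators.

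The tools are classical. Weighting by inverse inclusion probabilities is due to Horvitz and Thompson \cite{Horvitz1952}, and exponential weights for equations of Volterra type are due to Bielecki \cite{Bielecki1956}. The estimators, their recursive computation, and the use of the Mecke equation and the ergodic theorem come from \cite{vdJagt2025}. We prove everything we need apart from the two general theorems in section \ref{sec_prelim} and basic properties of Poisson processes.

Section \ref{sec_prelim} fixes the notation, and section \ref{sec_model} contains the probabilistic part of the argument. The two estimators are treated in sections \ref{sec_first} and \ref{sec_second}. Finally, section \ref{sec_stereology} records the consequence for sectional tessellations.

\section{Preliminaries}\label{sec_prelim}
Let $d\ge1$. We write $\nu_d$ for Lebesgue measure on $\RR^d$ and $\kappa_d$ for the volume of the unit ball. The class $\Fp$ consists of the non-decreasing, right-continuous functions $K:\RR\to[0,\infty)$ that vanish on $(-\infty,0]$. We identify $K$ with its Lebesgue-Stieltjes measure, write $\Delta K(h)=K(h)-K(h-)$, and read $\int_0^z$ as an integral over $(0,z]$. The windows $W_1\subset W_2\subset\dots$ are compact convex subsets of $\RR^d$ whose inradii tend to infinity.

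Throughout, $F\in\Fp$ is non-zero and $\eta$ is a Poisson process on $\RR^d\times(0,\infty)$ with intensity measure $\mathrm{d}x\dd F(h)$. Its shift by $v\in\RR^d$ is $S_v\eta=\{(x-v,h):(x,h)\in\eta\}$. The process is stationary under these shifts. It is also mixing, and hence ergodic, because its restrictions to $B\times(0,\infty)$ and $(B+v)\times(0,\infty)$ are independent when $B$ is bounded and $\Vert v\Vert$ is large. We use the following two standard results.

\begin{theorem}[Mecke equation, Theorem 4.1 in \cite{Last2018}]\label{thm_mecke}
For every measurable $g\ge0$:
\[\EE\sum_{(x,h)\in\eta}g(x,h,\eta)=\int_0^\infty\int_{\RR^d}\EE\, g\left(x,h,\eta\cup\{(x,h)\}\right)\dd x\dd F(h).\]
\end{theorem}

\begin{theorem}[Spatial ergodic theorem, \cite{Nguyen1979} and section 12.2 in \cite{Daley2008}]\label{thm_ergodic}
If $\xi$ is a stationary ergodic random measure on $\RR^d$ with $\gamma:=\EE\,\xi([0,1]^d)<\infty$, then $\xi(W_n)/\nu_d(W_n)\to\gamma$ almost surely.
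\end{theorem}

\section{Poisson-Laguerre tessellations}\label{sec_model}
The Laguerre cell of $(x,h)$ with respect to $\eta$ is:
\[C((x,h),\eta)=\left\{y\in\RR^d:\Vert y-x\Vert^2+h\le\Vert y-x'\Vert^2+h'\text{ for all }(x',h')\in\eta\right\}.\]
Adding $(x,h)$ to $\eta$ does not change this set, and $C((x,h),\eta)-x=C((0,h),S_x\eta)$. For $K\in\Fp$ and $u\ge0$ define:
\begin{equation}\label{eq_A}
A_K(u):=\int_{\RR^d}K\left(u-\Vert y\Vert^2\right)\dd y=\kappa_d\int_0^u(u-t)^{\frac d2}\dd K(t).
\end{equation}
The two integrals agree by Fubini's theorem. The function $A_K$ is continuous and non-decreasing, and $A_K(u)$ depends only on the values of $K$ on $(-\infty,u)$.

Put $u=h+\Vert y\Vert^2$. The point $y$ lies in $C((0,h),\eta)$ exactly when $\eta$ has no point in the set $\{(x',h'):\Vert y-x'\Vert^2<u-h'\}$. Integrating over $x'$ first, we see that this set has intensity measure $A_F(u)$. Hence:
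\begin{equation}\label{eq_void}
\PP\left(y\in C((0,h),\eta)\right)=e^{-A_F(h+\Vert y\Vert^2)}.
\end{equation}

Both estimators give each generator a score $w$, which is a function of its cell. Either $w(C)=\mathds{1}\{0\in C\}$ or $w(C)=\nu_d(C)$. The total score up to weight $z$ and the mean score at weight $h$ are:
\begin{equation}\label{eq_N}
N_n(z):=\frac1{\nu_d(W_n)}\sum_{(x,h)\in\eta}\mathds{1}\{x\in W_n,\ h\le z\}\,w\left(C((x,h),\eta)-x\right),\qquad p(h):=\EE\,w\left(C((0,h),\eta)\right).
\end{equation}
Almost surely, $N_n$ is a step function with finitely many jumps in each bounded interval. If $p$ were known, dividing by it would remove the bias, as the next lemma shows.

\begin{lemma}\label{lem_average}
Assume that $0<p(h)<\infty$ for all $h>0$.
\begin{enumerate}
\item[(a)] If $f\ge0$ is measurable and $\int fp\dd F<\infty$, then $\int f\dd N_n\to\int fp\dd F$ almost surely.
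\item[(b)] With probability one, $F_n^*(z):=\int_0^z\frac1p\dd N_n$ converges to $F(z)$ uniformly on bounded intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
The random measure $\xi:=\sum_{(x,h)\in\eta}f(h)\,w(C((0,h),S_x\eta))\,\delta_x$ on $\RR^d$ is a function of $\eta$ that commutes with shifts, so it is stationary and ergodic. Its intensity is $\int fp\dd F$ by Theorem \ref{thm_mecke}. Now (a) is Theorem \ref{thm_ergodic}.

Part (b) is the usual Glivenko-Cantelli argument. For $k\in\NN$ choose $0=t_0<\dots<t_r=k$ with $F(t_j-)-F(t_{j-1})\le1/k$ for all $j$. By (a), with $f=\mathds{1}_{(0,t_j]}/p$ and $f=\mathds{1}_{(0,t_j)}/p$, almost surely $F_n^*(t_j)\to F(t_j)$ and $F_n^*(t_j-)\to F(t_j-)$. Monotonicity then gives $\limsup_n\sup_{[0,k]}|F_n^*-F|\le1/k$. With probability one this holds for all $k$.
\end{proof}

\section{Inference via generators lying in their own cell}\label{sec_first}
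\subsection{Definition of the estimator}
Let $\hat G_n$ be the function $N_n$ in (\ref{eq_N}) for the score $w(C)=\mathds{1}\{0\in C\}$. It counts the generators that lie in their own cell. By (\ref{eq_void}), the mean score is $p=e^{-A_F}$.

\begin{definition}[First estimator, \cite{vdJagt2025}]\label{def_first}
The estimator $\hat F_n^0$ is the solution $K\in\Fp$ of:
\[\int_0^z e^{-A_K(h)}\dd K(h)=\hat G_n(z)\quad\text{for all }z\ge0.\]
\end{definition}

The equation is equivalent to $\mathrm{d}K=e^{A_K}\dd\hat G_n$. It says that $K$ is a step function with $\Delta K(h_i)=e^{A_K(h_i)}\Delta\hat G_n(h_i)$ at the jump locations $h_1<h_2<\dots$ of $\hat G_n$. Since $A_K(h_i)$ involves only the earlier jumps, there is exactly one solution.

\subsection{Consistency}
The estimator has the form of $F_n^*$, except that the unknown $p$ is replaced by a function $p_n$ computed from the estimator itself. The following deterministic lemma shows that this replacement does no harm.

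\begin{lemma}\label{lem_stability}
Let $Z>0$ and $F,F_n,N_n\in\Fp$. Let $p$ and $p_n$ be continuous functions on $[0,Z]$, with $p$ positive and non-increasing. Suppose that, for some $c\ge0$ and $\delta_n\to0$:
\begin{enumerate}
\item[(i)] $F_n^*(z):=\int_0^z\frac1p\dd N_n\to F(z)$ uniformly on $[0,Z]$;
\item[(ii)] $F_n(s)=\int_0^s\frac1{p_n}\dd N_n$ for every $s\in[0,Z]$ such that $p_n>0$ on $[0,s]$;
\item[(iii)] $|p_n(h)-p(h)|\le\delta_n+c\sup_{u\in[0,h]}|A_{F_n}(u)-A_F(u)|$ for every $h\in[0,Z]$.
\end{enumerate}
Then $F_n\to F$ uniformly on $[0,Z]$, and $p_n>0$ on $[0,Z]$ for all large $n$.
\end{lemma}

\begin{proof}
Put $b:=p(Z)/(4F(Z)+4)$ and fix $\lambda>0$ with $c(\pi/\lambda)^{d/2}\le b/2$. Let $0<\varepsilon\le e^{-\lambda Z}$, and take $n$ so large that $\delta_n\le b\varepsilon/2$ and $|F_n^*-F|<\varepsilon/2$ on $[0,Z]$. We claim that:
\begin{equation}\label{eq_barrier}
|F_n(z)-F(z)|<\varepsilon e^{\lambda z}\quad\text{for all }z\le Z.
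\end{equation}
If not, then by right-continuity there is a smallest $s\in[0,Z]$ at which the inequality fails. It holds on $(-\infty,s)$, so for $u\in[0,s]$ the first formula in (\ref{eq_A}) gives:
\[|A_{F_n}(u)-A_F(u)|\le\int_{\RR^d}\varepsilon e^{\lambda(s-\Vert y\Vert^2)}\dd y=\left(\frac\pi\lambda\right)^{\frac d2}\varepsilon e^{\lambda s}.\]
By (iii), on $[0,s]$ we obtain:
\begin{equation}\label{eq_p}
|p_n-p|\le b\varepsilon e^{\lambda s}\le b,\quad\text{and hence}\quad p_n\ge p(Z)/2.
\end{equation}
So (ii) applies, and it reads $F_n(s)=\int_0^s(p/p_n)\dd F_n^*$. Therefore:
\[|F_n(s)-F_n^*(s)|\le\int_0^s\frac{|p-p_n|}{p_n}\dd F_n^*\le\frac{2b\varepsilon e^{\lambda s}}{p(Z)}\,(F(Z)+1)=\frac{\varepsilon e^{\lambda s}}2.\]
Together with $|F_n^*(s)-F(s)|<\varepsilon/2$, this shows that the inequality in (\ref{eq_barrier}) does hold at $s$, a contradiction.

Since $\lambda$ does not depend on $\varepsilon$, (\ref{eq_barrier}) gives the uniform convergence. It also gives (\ref{eq_p}) with $s=Z$, which proves the last assertion.
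\end{proof}

\begin{theorem}[Consistency of $\hat F_n^0$]\label{thm_first}
Let $d\ge1$. With probability one, $\sup_{z\in[0,Z]}|\hat F_n^0(z)-F(z)|\to0$ for every $Z>0$. In particular, $\hat F_n^0(z)\to F(z)$ for all $z\ge0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem_stability} with $F_n=\hat F_n^0$, $N_n=\hat G_n$, $p=e^{-A_F}$ and $p_n=e^{-A_{F_n}}$. Condition (i) holds almost surely, for all $Z$ at once, by Lemma \ref{lem_average}(b). Condition (ii) is Definition \ref{def_first}. Condition (iii) holds with $\delta_n=0$ and $c=1$, because $t\mapsto e^{-t}$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\begin{remark}
Identifiability, which is the starting point in \cite{vdJagt2025}, is now a consequence. If $e^{-A_F}\dd F=e^{-A_K}\dd K$ on $(0,Z]$, then Lemma \ref{lem_stability} with the constant sequence $F_n=K$ gives $K=F$ on $[0,Z]$.
\end{remark}

\section{Inference via the areas of the cells}\label{sec_second}
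\subsection{Definition of the estimator}
In this section $d=2$, so that $A_K(u)=\pi\int_0^uK(t)\dd t$. Let $\tilde F_n^V$ be the function $N_n$ in (\ref{eq_N}) for the score $w=\nu_2$. Its normalization $\hat F_n^V:=\tilde F_n^V/\tilde F_n^V(\infty)$ is the empirical volume-biased weight distribution. For $K\in\Fp$ and $m>0$ write:
\[m_K:=\int_0^\infty e^{-A_K(u)}\dd u,\qquad q(h;K,m):=\pi\left(m-\int_0^he^{-A_K(u)}\dd u\right),\]
and put $\hat m_n:=m_{\hat F_n^0}$. In \cite{vdJagt2025} the second estimator is defined as the solution $K\in\Fp$ of:
\begin{equation}\label{eq_second}
\hat F_n^V(z)=1-e^{-A_K(z)}+K(z)\,q(z;K,\hat m_n)\quad\text{for all }z\ge0.
\end{equation}
Since $A_K'=\pi K$ almost everywhere, integration by parts shows that the right-hand side equals $\int_0^zq(h;K,\hat m_n)\dd K(h)$. The solution is thus computed, as before, from a recursion over the jump locations of $\hat F_n^V$:
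\begin{equation}\label{eq_recursion}
\Delta K(h_i)=\frac{\Delta\hat F_n^V(h_i)}{q(h_i;K,\hat m_n)}.
\end{equation}
For general inputs the denominators need not be positive. For example, if $\hat F_n^V$ has jumps of size $1/2$ at $1$ and $2$, and $\hat m_n=5/4$, then the second denominator is $\pi(1/4-(1-e^{-2})/2)<0$. We therefore complete the definition so that it does not presuppose a solution.

\begin{definition}[Second estimator]\label{def_second}
If (\ref{eq_second}) has a solution in $\Fp$, let $\hat F_n$ be any such solution. Otherwise, let $\hat F_n$ be the step function given by (\ref{eq_recursion}), with no further jumps from the first non-positive denominator onwards.
\end{definition}

In both cases, with $q_n:=q(\,\cdot\,;\hat F_n,\hat m_n)$:
\begin{equation}\label{eq_second_ii}
\hat F_n(s)=\int_0^s\frac1{q_n}\dd\hat F_n^V\quad\text{whenever }q_n>0\text{ on }[0,s].
\end{equation}
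This is the only property of $\hat F_n$ that we use. If $\tilde F_n^V(\infty)=0$ or $\hat m_n=\infty$, set $\hat F_n=0$. The proof below shows that almost surely this happens for only finitely many $n$.

\subsection{Consistency}

\begin{theorem}[Consistency of $\hat F_n$]\label{thm_second}
Let $d=2$. With probability one, $\sup_{z\in[0,Z]}|\hat F_n(z)-F(z)|\to0$ for every $Z>0$. In particular, $\hat F_n(z)\to F(z)$ for all $z\ge0$. Moreover, almost surely, for every $Z$ the function $\hat F_n$ satisfies the equation in (\ref{eq_second}) on $[0,Z]$ for all large $n$.
\end{theorem}

\begin{proof}
Choose $a$ with $F(a)>0$. If $K\in\Fp$ and $K(a)\ge F(a)/2$, then $e^{-A_K(u)}$ is bounded by the integrable function $\exp(-\pi F(a)(u-a)_+/2)$. Hence $m_F<\infty$, and Theorem \ref{thm_first} with dominated convergence gives $\hat m_n\to m_F$ almost surely.

By (\ref{eq_void}) and polar coordinates, the mean score is:
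\[p(h)=\int_{\RR^2}e^{-A_F(h+\Vert y\Vert^2)}\dd y=\pi\int_h^\infty e^{-A_F(u)}\dd u=q(h;F,m_F),\]
which is finite, positive, continuous and decreasing. Lemma \ref{lem_average}(a) and Fubini's theorem give, almost surely:
\[\tilde F_n^V(\infty)\to\int_0^\infty p\dd F=\int_0^\infty\pi F(u)e^{-A_F(u)}\dd u=1.\]

Now apply Lemma \ref{lem_stability} with $F_n=\hat F_n$, $N_n=\hat F_n^V$ and $p_n=q_n$. Condition (i) follows from Lemma \ref{lem_average}(b) and the last display. Condition (ii) is (\ref{eq_second_ii}). Condition (iii) holds because, for $h\in[0,Z]$:
\[|q_n(h)-p(h)|\le\pi|\hat m_n-m_F|+\pi Z\sup_{u\in[0,h]}\left|A_{\hat F_n}(u)-A_F(u)\right|.\]
The lemma gives the convergence. It also gives $q_n>0$ on $[0,Z]$ for large $n$, and then (\ref{eq_second_ii}) implies (\ref{eq_second}) on $[0,Z]$.
\end{proof}

\section{Stereology}\label{sec_stereology}
For completeness we deduce the stereological result of \cite{vdJagt2025}. This step was already short there, and we follow the same argument.

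Suppose that we observe the section with $\RR^d\times\{0\}$ of a Poisson-Laguerre tessellation in $\RR^{d+1}$ with non-zero weight distribution function $H\in\Fp$. On this hyperplane, a generator $((x,r),h)$ acts as the generator $(x,h+r^2)$. By the mapping theorem (Theorem 5.1 in \cite{Last2018}), the section is a Poisson-Laguerre tessellation, as was shown in \cite{Gusakova2024}, with:
\[F(z)=\int_\RR H(z-r^2)\dd r.\]
This function is continuous and unbounded. In polar coordinates:
\[U(z):=\frac1\pi\int_\RR F(z-r^2)\dd r=\frac1\pi\int_{\RR^2}H\left(z-\Vert y\Vert^2\right)\dd y=\int_0^zH(t)\dd t.\]

Let $\bar F_n\in\Fp$ be step functions that almost surely converge pointwise to $F$, such as the estimators above. Define $U_n(z):=\frac1\pi\int_\RR\bar F_n(z-r^2)\dd r$. Fix $M>0$, and let $z_M$ be the smaller of $M$ and the supremum of the jump locations of $\bar F_n$. Let $U_n^M$ be the greatest convex minorant of $U_n$ on $[0,z_M]$. The isotonic estimator $\hat H_n^M$ of \cite{vdJagt2025}, which is modelled on \cite{Groeneboom1995}, is the right derivative of $U_n^M$ on $[0,z_M)$, extended to $[z_M,\infty)$ by its left limit at $z_M$.

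\begin{theorem}[Consistency of $\hat H_n^M$]
With probability one, for all $z\in[0,M)$:
\[H(z-)\le\liminf_{n\to\infty}\hat H_n^M(z)\le\limsup_{n\to\infty}\hat H_n^M(z)\le H(z).\]
\end{theorem}

\begin{proof}
Since $F$ is unbounded, $\bar F_n$ has a jump beyond $M$ for large $n$, and then $z_M=M$. Since $F$ is continuous and each $\bar F_n$ is monotone, $\bar F_n\to F$ uniformly on $[0,M]$. Hence $\varepsilon_n:=\sup_{[0,M]}|U_n-U|\to0$. The function $U-\varepsilon_n$ is a convex minorant of $U_n$, so $U-\varepsilon_n\le U_n^M\le U_n\le U+\varepsilon_n$ on $[0,M]$.

For $0<z<M$ and small $t>0$, the value $\hat H_n^M(z)$ lies between the slopes of the chords of $U_n^M$ over $[z-t,z]$ and $[z,z+t]$. Let $n\to\infty$ and then $t\downarrow0$. At $z=0$ the upper bound follows in the same way, and the lower bound holds because $U_n^M\ge0=U_n^M(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bhattacharjee2026}
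C.~Bhattacharjee, A.~Gusakova, and C.~Hirsch.
Functional central limit theorems for Laguerre tessellations.
arXiv:2610.06372, 2026.

\bibitem{Bielecki1956}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III}, 4:261--264, 1956.

\bibitem{Chiu2013}
S.~N. Chiu, D.~Stoyan, W.~S. Kendall, and J.~Mecke.
\emph{Stochastic Geometry and its Applications}. Wiley, third edition, 2013.

\bibitem{Daley2008}
D.~J. Daley and D.~Vere-Jones.
\emph{An Introduction to the Theory of Point Processes, Volume II}. Springer, second edition, 2008.

\bibitem{Groeneboom1995}
P.~Groeneboom and G.~Jongbloed.
Isotonic estimation and rates of convergence in Wicksell's problem.
\emph{Ann. Statist.}, 23:1518--1542, 1995.

\bibitem{Gusakova2024}
A.~Gusakova and M.~in Wolde-L\"ubke.
Poisson-Laguerre tessellations.
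arXiv:2407.01116, 2024.

\bibitem{Horvitz1952}
D.~G. Horvitz and D.~J. Thompson.
A generalization of sampling without replacement from a finite universe.
\emph{J. Amer. Statist. Assoc.}, 47:663--685, 1952.

\bibitem{Last2018}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{Lautensack2008b}
C.~Lautensack.
Fitting three-dimensional Laguerre tessellations to foam structures.
\emph{J. Appl. Stat.}, 35:985--995, 2008.

\bibitem{Lautensack2008}
C.~Lautensack and S.~Zuyev.
Random Laguerre tessellations.
\emph{Adv. Appl. Probab.}, 40:630--650, 2008.

\bibitem{Molchanov2000}
I.~S. Molchanov and S.~N. Chiu.
Smoothing techniques and estimation methods for nonstationary Boolean models with applications to coverage processes.
\emph{Biometrika}, 87:265--283, 2000.

\bibitem{Nguyen1979}
X.~X. Nguyen and H.~Zessin.
Ergodic theorems for spatial processes.
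\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 48:133--158, 1979.

\bibitem{vdJagt2025}
T.~van der Jagt, G.~Jongbloed, and M.~Vittorietti.
Nonparametric inference for Poisson-Laguerre tessellations.
arXiv:2501.08810, version of January 2025.

\bibitem{vdJagt2026}
T.~van der Jagt, G.~Jongbloed, and M.~Vittorietti.
Inverting Poisson-Laguerre tessellations.
arXiv:2606.02065, 2026.

\end{thebibliography}

\end{document}
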